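# 6d global gauge anomalies for non-simply-connected gauge groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Tachikawa determined when 2-form fields can cancel the anomaly of 6d fermions charged under $SU(2)$, $SU(3)$ or $G_2$. Their argument and its later extensions rely on the vanishing of $\Omega^{\rm spin}_7(BG)$. We determine this group for every compact connected $G$. It vanishes for every global form of a simple group, but not in general. The anomaly left by the Green–Schwarz mechanism is always a sign. It is trivial if the 2-primary torsion of $\pi_1(G)$ is cyclic. If that torsion is $\mathbb Z_2\times\mathbb Z_2$, the sign is trivial exactly when a mod-32 condition holds. We exhibit an $\mathcal N=(1,0)$ supergravity with properly quantized Green–Schwarz coefficients which violates this condition.

## 1 Introduction and summary

Six-dimensional gauge theories with $G=SU(2)$, $SU(3)$ and $G_2$ obey conditions modulo 12, 6 and 3, traditionally derived from $\pi_6(G)$ [1]. Lee and Tachikawa [2] showed that these conditions are necessary and sufficient for 2-form fields to cancel the fermion anomaly; see also [3]. Sufficiency holds because $\Omega_7(BG)=0$ for these groups, so that the anomaly polynomial determines the anomaly. Throughout, $\Omega_n$ denotes spin bordism.

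For other groups, the Green–Schwarz coefficients must first define an integral class on $BG$ [4]. This requirement also restricts which center symmetries can be gauged [5, 6]. Monnier and Moore [7] showed that, once it is met, what remains is a character
$$\mathcal A:\Omega_7(BG)\to U(1),$$
and they left its computation as an open problem. The bordism group is known to vanish for products of $U(n)$, $SU(n)$ and $Sp(n)$ [7], for $SO(n)$ [2], and for all products of $U(1)$ and simply-connected simple groups [8]. Recent classifications of supergravities restrict to the last class for this reason [9].

Here $G$ is any compact connected Lie group. Write $\pi=\pi_1(G)$, and let $G_1,\dots,G_k$ be the simply-connected covers of its simple factors. Our results are the following.

**(I)** There is an exact sequence
$$0\longrightarrow\Omega_7(BG)\longrightarrow\Omega_7(K(\pi,2))\xrightarrow{\ z\,\mapsto\,(z\cap\kappa_i)\ }\pi^{\oplus k},\tag{1.1}$$
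where $\kappa_i$ is the Bockstein of the fractional instanton number in $G_i$. The middle group is an explicit quotient of lattices of cubic forms. In particular, $\Omega_7(BG)=0$ if the torsion of $\pi$ is cyclic, and also if $G$ is simple.

**(II)** In all cases $\mathcal A^2=1$.

**(III)** A subgroup $\mathbb Z_2\times\mathbb Z_2\subset\pi$ determines a set $J$ of orthogonal simple roots. Let $V^-$ be the part of the half-hypermultiplet representation on which $\epsilon=\prod_{\alpha\in J}e^{\pi i\alpha^\vee}$ acts as $-1$. Then $\mathcal A=1$ requires
$$\operatorname{tr}_{V^-}c^2\equiv0 \pmod{32}\qquad\text{for every cocharacter $c$ with }\alpha(c)=0\ \text{ for all }\alpha\in J.\tag{1.2}$$
If this subgroup is the whole 2-primary torsion of $\pi$, then (1.2) is also sufficient. If the 2-primary torsion is cyclic, then $\mathcal A=1$ with no further condition.

**(IV)** There is a supergravity with $G=(Sp(1)\times Sp(2)\times Sp(2))/\mathbb Z_2^2$ which meets the lattice and quantization conditions of [4, 7] and has $\mathcal A\ne1$.

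The mechanism behind (III) comes from four dimensions, where a trifundamental Weyl fermion of $SU(2)^3/\mathbb Z_2^2$ is known to be anomalous; see Yuan [10, Example 11.4] and the work cited there. Yuan also compares $BG$ with $K(\pi,2)$ in lower degrees, and finds that cyclic torsion gives nothing new in $4d$. The unusual cohomology of the classifying space of $SU(2)^3/\mathbb Z_2^2$ was computed by Kameko [11]. We rederive the $4d$ fact that we need.

Section 2 deduces (II)–(IV) from (1.1), and Section 3 proves (1.1). Two appendices contain the spectral sequence computations.

The criterion in (III) is complete for all simple groups. It also covers every Mordell–Weil torsion group allowed for Calabi–Yau threefolds by [12], except $\mathbb Z_2\times\mathbb Z_4$. When $\pi$ contains $\mathbb Z_2\times\mathbb Z_4$ or $\mathbb Z_2^3$, we prove (I), (II) and the necessity of (1.2), but we do not obtain a sufficient condition. We assume spin spacetimes, a gauge-neutral gravitino, and no additional topological fields.

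## 2 Anomalies and their cancellation

Let $Y$ be the cocharacter lattice of $G$ and $Q^\vee$ the coroot lattice, so that $\pi=Y/Q^\vee$. Put $\tilde G=\prod_iG_i$ and $K=K(\pi,2)$. The magnetic flux defines a fibration
$$B\tilde G\to BG\to K.\tag{2.1}$$

The component $\mu_i$ of $\mu\in Y$ along $G_i$ is a coweight. Normalize the invariant form so that the coroots of long roots have norm 2. Then
$$q_i(\mu)=\tfrac12(\mu_i,\mu_i),\qquad\langle\mu,\nu\rangle_i=(\mu_i,\nu_i)\pmod 1$$
are well defined on $\pi$. The quadratic function $q_i$ defines a class in $H^4(K;\mathbb Q/\mathbb Z)$, whose pullback is the fractional part of the instanton number. Its Bockstein $\kappa_i=\beta q_i\in H^5(K;\mathbb Z)$ is therefore, up to sign, the transgression of the generator $v_i\in H^4(BG_i;\mathbb Z)$.

The group $H^4(BG;\mathbb Z)$ is torsion-free, since $H_3(BG)=0$. For semisimple $G$ it consists of the sums $\sum k_iv_i$ with $\sum k_iq_i=0$.

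### 2.1 The residual anomaly

We describe the charged fermions by a virtual quaternionic representation $V$, counted in half-hypermultiplets. A full hypermultiplet in $R$ contributes $R\oplus\bar R$, and the gaugini contribute $-2\,\mathrm{adj}$. Omitting the purely gravitational part, the anomaly polynomial is
$$I_V=\tfrac12\operatorname{ch}_4V-\tfrac1{48}\,p_1\operatorname{ch}_2V.$$

The 2-form fields are specified by an integral lattice $\Lambda$, a characteristic vector $a$, and a class $b\in H^4(BG;\mathbb Z)\otimes\Lambda$. They cancel the polynomial when
$$I_V=I_{\rm GS}:=\tfrac12\,b\cdot\left(b-\tfrac12a\,p_1\right).\tag{2.2}$$
On a closed spin 7-manifold $M$ with a $G$ connection, the total anomaly is then [2, 7]
$$\mathcal A(M)=\exp\Big(\pi i\,\xi_{V-\dim V}(M)-2\pi i\int_WI_{\rm GS}\Big),\qquad \xi=\tfrac12(\eta+\dim\ker).\tag{2.3}$$
Here $W$ is a spin manifold with boundary $M$ over which the differential refinement of $b$ extends. The $G$ bundle need not extend. By (2.2) and the Atiyah–Patodi–Singer theorem, $\mathcal A$ is a character of $\Omega_7(BG)$.

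To prove (II), let $C$ be the automorphism of $G$ which inverts the maximal torus. It preserves $V$, since $V\cong\bar V$. It also preserves $b$, which is determined by a quadratic form on $Y$. Hence $\mathcal A(C_*z)=\mathcal A(z)$.

Now $C$ acts as $-1$ on $\pi$. By Appendix B it acts as $-1$ on $\Omega_7(K)$, and by (1.1) it acts as $-1$ on $\Omega_7(BG)$. Therefore $\mathcal A=\mathcal A^{-1}$.

### 2.2 With cyclic torsion

Appendix B.1 shows that $\Omega_7(K)=0$ if the torsion of $\pi$ is cyclic. Then $\Omega_7(BG)=0$ by (1.1).

By (II), only the 2-primary part of $\Omega_7(BG)$ affects $\mathcal A$. Dividing $\pi$ by its odd torsion does not change the 2-primary part of $\Omega_7(K)$. Thus $\mathcal A=1$ whenever the 2-primary torsion of $\pi$ is cyclic.

### 2.3 Anomalies on a mapping torus

Let $G_0=SU(2)^3/\mathbb Z_2^2$, where $\mathbb Z_2^2$ consists of the central elements with an even number of minus signs. Its irreducible representations $(d_1,d_2,d_3)$ are of two types. Those with all $d_j$ odd are real, and those with all $d_j$ even are quaternionic. The element $\epsilon_0=(-1,-1,-1)$ acts as $-1$ precisely on the second type.

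Write weights as $\lambda=(\lambda_1,\lambda_2,\lambda_3)$, with $\pm1$ for a doublet. Define cocharacters by
$$\lambda(\gamma_0)=\tfrac12(\lambda_1+\lambda_3),\qquad\lambda(\gamma_0')=\tfrac12(\lambda_2+\lambda_3).$$
Put uniform fluxes $\gamma_0$ and $\gamma'_0$ on the two factors of $S^2\times S^2$. Reflecting both spheres preserves the orientation and reverses both fluxes. The Weyl element which inverts the maximal torus restores the fluxes, so the combined operation preserves the connection. Let $N$ be its mapping torus, with either spin structure.

We claim that every representation $R$ of $G_0$ satisfies
$$\xi_R(N)\equiv\tfrac1{16}\dim R^-\pmod 1,\tag{2.4}$$
where $R^-$ is the $(-1)$-eigenspace of $\epsilon_0$.

Take $R$ irreducible. In five dimensions, charge conjugation anticommutes with the Dirac operator of a self-conjugate representation, so $\eta=0$. If $R$ is real, the kernel is quaternionic and $\xi$ is an integer.

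If $R$ is quaternionic, the zero modes on $S^2\times S^2$ have a real structure. The kernel on $N$ is the fixed space of the monodromy $U$, which is an orthogonal map of this real space. A pair of weights $\pm\lambda$, each of multiplicity one, contributes a real subspace of dimension $2|\lambda(\gamma_0)\lambda(\gamma'_0)|$. The maximal torus gives this subspace a complex structure, and $U$ reverses it because $U$ exchanges $\lambda$ and $-\lambda$. The determinant of $U$ on the subspace is therefore $(-1)^{\lambda(\gamma_0)\lambda(\gamma_0')}$.

An orthogonal map in even dimension has an odd-dimensional fixed space exactly when its determinant is $-1$. Consequently
$$\dim\ker\equiv\frac12\sum_\lambda\lambda(\gamma_0)\lambda(\gamma'_0)=\frac{d_1d_2d_3}{8}\cdot\frac{d_3^2-1}{3}\equiv\frac{\dim R}{8}\pmod2,$$
which proves (2.4).

Now take a homomorphism $G_0\times U(1)\to G$, and let $c$ be the cocharacter given by $U(1)$. Evaluate (2.3) on $N\times S^2$, with unit $U(1)$ flux on the last factor.

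The Green–Schwarz term is trivial there. Indeed $H^2(BG_0;\mathbb Z)=0$, so $b$ restricts to a class from $BG_0$ plus a multiple of $c_1^2$. The differential refinement of $c_1^2$ vanishes on $S^2$. We may thus take $W=N\times D^3$ with a product metric. The 8-form $I_{\rm GS}$ is then pulled back from $N$, and vanishes.

For the fermions, decompose $V=\bigoplus_qV_q$ by $U(1)$ charge, with $V_{-q}\cong V_q$ as representations of $G_0$. On $N\times S^2$ we again have $\eta=0$, and the kernel for $V_q$ consists of $|q|$ copies of its kernel on $N$. By (2.4),
$$\mathcal A(N\times S^2)=(-1)^{\nu},\qquad \nu=\sum_{q>0}q\,\frac{\dim V_q^-}{8}\equiv\frac1{16}\operatorname{tr}_{V^-}c^2\pmod 2.\tag{2.5}$$
The last step uses $q\equiv q^2$ modulo 2 and $8\mid\dim V_q^-$.

### 2.4 With $\mathbb Z_2\times\mathbb Z_2$ torsion

We first construct the homomorphisms needed in (2.5). An element $\gamma\in\pi$ of order two is represented by $\frac12\sum_{\alpha\in J_\gamma}\alpha^\vee$ for a unique set $J_\gamma$ of simple roots.

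The roots in $J_\gamma$ are mutually orthogonal. Otherwise $J_\gamma$ has a connected component with at least two leaves. Integrality of $\alpha(\gamma)$ forces each leaf $\alpha$ to be the long end of a double bond. A connected Dynkin diagram has at most one such node, so this is impossible.

Let $\gamma,\gamma'$ generate a subgroup $\mathbb Z_2\times\mathbb Z_2$, and set $J=J_\gamma\cup J_{\gamma'}$. Any two elements of $J$ lie together in $J_\gamma$, in $J_{\gamma'}$, or in their symmetric difference $J_{\gamma+\gamma'}$. So the roots in $J$ are also orthogonal, and their $SU(2)$ subgroups commute.

Map three copies of $SU(2)$ diagonally to the root subgroups labeled by $J_\gamma\setminus J_{\gamma'}$, $J_{\gamma'}\setminus J_\gamma$ and $J_\gamma\cap J_{\gamma'}$, respectively. This defines a homomorphism $G_0\to G$ with
$$\gamma_0\mapsto\gamma,\qquad\gamma_0'\mapsto\gamma',\qquad\epsilon_0\mapsto\epsilon.$$
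Every cocharacter annihilated by $J$ commutes with the image. Hence (2.5) proves that (1.2) is necessary, for any $G$.

Assume now that $\gamma,\gamma'$ generate the whole 2-primary torsion. We work modulo odd torsion and write $\pi=\mathbb Z_2^2\oplus\mathbb Z^{r-2}$. Appendix B.2 gives $|\Omega_7(K)|\le2^r$. We show that the manifolds $N\times S^2$ account for the whole group.

The homology $H_2(N;\mathbb Z)=\mathbb Z_2^2$ is generated by the two spheres. Let $m_1,m_2$ be the dual mod-2 classes, and let $\theta$ be the class of the base circle. The monodromy reverses both spheres, so
$$Sq^1m_j=\theta m_j,\qquad m_j^2=0,\qquad\int_N\theta m_1m_2=1.$$
For $c\in\pi$, let $z(c)\in\Omega_7(K)$ be $N\times S^2$ with fluxes $\gamma,\gamma',c$ on the three spheres. Let $x_1,\dots,x_r\in H^2(K;\mathbb Z_2)$ be the coordinate classes. On $z(c)$ we find
$$\int x_1x_2\,Sq^1x_j=c_j\quad(j=1,2),\qquad\int x_jx_1\,Sq^1x_2=c_j\quad(j>2).$$
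These bordism invariants take $2^r$ different values. Therefore $c\mapsto z(c)$ induces an isomorphism $\pi/2\pi\cong\Omega_7(K)$.

Next we compute the last map in (1.1). Let $\omega$ generate $H^2(S^2;\mathbb Z)$. On $z(c)$, the class $q_i$ is the sum of a class pulled back from $N$ and
$$\big(\langle\gamma,c\rangle_i\,m_1+\langle\gamma',c\rangle_i\,m_2\big)\,\omega.$$
The first summand has zero Bockstein, since $H^5(N;\mathbb Z)$ is torsion-free. In $N$, the integral Bocksteins of $m_1$ and $m_2$ are Poincaré dual to the second and first sphere, respectively. Thus
$$z(c)\cap\kappa_i=2\langle\gamma,c\rangle_i\,\gamma'+2\langle\gamma',c\rangle_i\,\gamma,$$
where each coefficient lies in $\mathbb Z_2$. By (1.1), the 2-primary part of $\Omega_7(BG)$ is
$$\{c\in\pi/2\pi:\ \langle\gamma,c\rangle_i=\langle\gamma',c\rangle_i=0\ \text{ for all }i\}.\tag{2.6}$$
For $PSO(4n)$ the pairing is nondegenerate, so (2.6) vanishes. All other simple groups have cyclic $\pi$. This proves the last assertion of (I).

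Finally, take an element of (2.6) and lift it to $Y$. By adding coroots, we can make each component either zero or a minuscule fundamental coweight $\omega^\vee_\alpha$. The corresponding simple root $\alpha$ is long. Hence $\langle\gamma,\omega_\alpha^\vee\rangle_i$ equals $\frac12$ if $\alpha\in J_\gamma$ and $0$ otherwise, and likewise for $\gamma'$. The conditions in (2.6) therefore say that this lift is annihilated by $J$.

So every element of (2.6) is represented by $N\times S^2$ through a homomorphism $G_0\times U(1)\to G$. Equation (2.5) then shows that (1.2) is sufficient, which completes (III). It is enough to check (1.2) on one such lift of each generator of (2.6).

### 2.5 Cancellation

Put $Q(b)=\frac12b(b+\frac12p_1)$ for $b\in H^4(BG;\mathbb Z)$. Since $bb'=Q(b+b')-Q(b)-Q(b')$, every $I_{\rm GS}$ is an integer combination of the $Q(b)$. Conversely, diagonal lattices realize every such combination.

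Suppose that the 2-primary torsion of $\pi$ is cyclic or $\mathbb Z_2\times\mathbb Z_2$. Then the gauge anomaly of $V$ can be canceled by some system of 2-form fields if and only if both of the following hold:

1. $I_V$ is an integer combination of the $Q(b)$.
2. In the $\mathbb Z_2\times\mathbb Z_2$ case, $V$ satisfies (1.2).

For $SU(2)$, $SU(3)$ and $G_2$, condition 1 is the result of [2]. There one writes
$$I_V=\frac n{k_G}Q(c_2)+m\,c_2^2,\qquad k_G=12,\ 6,\ 3,$$
and the condition is $k_G\mid n$. For $SO(3)$ and $PSU(3)$, the generator of $H^4$ is $\ell c_2$ with $\ell=4$ and $3$. The allowed polynomials are then spanned by $\ell^2c_2^2$ and $\ell Q(c_2)+\binom\ell2c_2^2$. The necessary and sufficient conditions become
$$SO(3):\ n=48j,\ \ m\equiv6j\ (\mathrm{mod}\ 16);\qquad PSU(3):\ n=18j,\ \ m\equiv3j\ (\mathrm{mod}\ 9),$$
for some integer $j$.

### 2.6 Example: an $\mathcal N=(1,0)$ supergravity

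Let $G=(Sp(1)\times Sp(2)\times Sp(2))/\mathbb Z_2^2$, with the same subgroup of signs as for $G_0$. Take $n_T=8$ tensor multiplets, and hypermultiplets in
$$\tfrac12(\mathbf2,\mathbf4,\mathbf4)+2(\mathbf3,\mathbf1,\mathbf1)+(\mathbf1,\mathbf{10}+\mathbf5,\mathbf1)+(\mathbf1,\mathbf1,\mathbf{10}+\mathbf5)+12(\mathbf1,\mathbf1,\mathbf1).$$
Then $n_H-n_V+29n_T=64-23+232=273$, as required. After subtracting the gaugini, we have up to singlets
$$V=(\mathbf2,\mathbf4,\mathbf4)+2\big[(\mathbf3,\mathbf1,\mathbf1)+(\mathbf1,\mathbf5,\mathbf1)+(\mathbf1,\mathbf1,\mathbf5)\big].$$

Let $A_1,A_2,A_3$ be the second Chern classes of the three factors, and $e_2,e_3$ the fourth Chern classes of the two $Sp(2)$ factors. Through degree eight,
$$\operatorname{ch}\mathbf2=2-A_1+\tfrac1{12}A_1^2,\qquad\operatorname{ch}\mathbf3=3-4A_1+\tfrac43A_1^2,$$
$$\operatorname{ch}\mathbf4=4-A_j+\tfrac1{12}(A_j^2-2e_j),\qquad\operatorname{ch}\mathbf5=5-2A_j+\tfrac16(A_j^2+4e_j).$$
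Setting $b_0=2A_1+A_2+A_3$, we obtain
$$\operatorname{ch}_2V=-12b_0,\qquad\operatorname{ch}_4V=b_0^2,\qquad I_V=Q(b_0).$$
On the nontrivial central elements of the three factors, $q_1=\frac14$ and $q_2=q_3=\frac12$. So $2q_1+q_2+q_3$ vanishes on $\pi$, and $b_0$ is integral on $BG$.

Choose $\Lambda=\mathbb Z^{1,8}$ and $u=(3;1,\dots,1)$, and set $a=-u$, $b=b_0u$. The lattice is unimodular, $a$ is characteristic with $a\cdot a=1=9-n_T$, and (2.2) holds. The gauge kinetic terms are positive when the tensor scalars point along $u$.

Nevertheless, the theory is anomalous. The set $J$ consists of the simple root of $Sp(1)$ and the short simple root of each $Sp(2)$. Thus $\epsilon=(-1,-1,-1)$ and $V^-=(\mathbf2,\mathbf4,\mathbf4)$. The group (2.6) is $\mathbb Z_2$, generated by
$$c=(0;\tfrac12,\tfrac12;\tfrac12,\tfrac12).$$
Half of the 32 weights of $V^-$ have $\lambda(c)=\pm1$, and the others have $\lambda(c)=0$. Therefore
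$$\operatorname{tr}_{V^-}c^2=16,\qquad\mathcal A(N\times S^2)=-1,$$
which proves (IV). By Section 2.2, the same spectrum has no global anomaly if we divide by any proper subgroup of $\mathbb Z_2^2$.

Imposing the Bianchi identities of the 2-form fields does not remove this anomaly. Spin surgery on a generator of $\pi_1(N)=\mathbb Z$ gives a bordant, simply-connected manifold $N'$ with $H_2(N')=\mathbb Z_2^2$. Then $H^4(N'\times S^2;\mathbb Z)=0$. All the Bianchi identities can be solved there without string sources, and $\mathcal A$ is still $-1$.

## 3 Relation to $\pi_1(G)$

We now prove (1.1). The fibration (2.1) gives a spectral sequence for the pair $(K,BG)$:
$$E^2_{p,q}=H_p\big(K;\tilde\Omega_{q-1}(B\tilde G)\big)\ \Longrightarrow\ \Omega_{p+q}(K,BG).\tag{3.1}$$
We use $H_1(K)=H_3(K)=0$, together with the following facts from Appendix A.1.

- $\Omega_7(BG)=0$ whenever $\pi$ is torsion-free.
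- $\tilde\Omega_j(B\tilde G)$ vanishes for $j\le3$ and $j=7$. It is $\mathbb Z^k$ for $j=4$, and it is finite for $j=5$.
- The torsion of $\tilde\Omega_6(B\tilde G)$ has one generator $t_i$ of order two for each symplectic factor $G_i$. It is represented by $S^4\times T^2$, with an instanton on $S^4$ and the periodic spin structure on $T^2$.

### 3.1 Injectivity

Write $G=(\tilde G\times T_0)/\Delta$, with $T_0$ a torus and $\Delta$ finite and central. Embed $\Delta$ in another torus $T_1$ and set $G'=(\tilde G\times T_0\times T_1)/\Delta$. The commutator subgroup of $G'$ is $\tilde G$, so $\pi'=\pi_1(G')$ is torsion-free. The projection $G'\to G$ induces a surjection $\pi'\to\pi$. Put $K'=K(\pi',2)$.

In total degree 8, the only nonzero entry of (3.1) is $E^2_{2,6}=\pi\otimes\tilde\Omega_5(B\tilde G)$. Its only possible outgoing differential lands in $\tilde\Omega_6(B\tilde G)$. The corresponding entry for $G'$ surjects onto this one, and its differential has the same target. Hence
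$$\Omega_8(K',BG')\to\Omega_8(K,BG)$$
is onto.

Every element in the image of $\Omega_8(K,BG)\to\Omega_7(BG)$ therefore comes from $\Omega_7(BG')=0$. So $\Omega_7(BG)\to\Omega_7(K)$ is injective.

### 3.2 The image

In total degree 7, (3.1) gives an exact sequence
$$0\to F\to\Omega_7(K,BG)\to H_2(K;\mathbb Z^k)=\pi^{\oplus k},$$
where $F$ is the quotient of $\tilde\Omega_6(B\tilde G)$ by a finite subgroup. The last map is the cap product with the classes in $H^5(K,BG;\mathbb Z)$ which restrict to the suspensions of the $v_i$. These classes map to $\pm\kappa_i$ in $H^5(K;\mathbb Z)$. On $\Omega_7(K)$ the composite is thus $z\mapsto(z\cap\kappa_i)$, up to signs.

Suppose that all these cap products vanish. The group $\Omega_7(K)$ is finite, because $K$ has no rational homology in odd degrees. The image of $z$ in $\Omega_7(K,BG)$ is then a torsion element of $F$, and hence a sum of classes $t_i$. We must show that this sum is zero.

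First let $G_i$ be a symplectic factor which is not a direct factor of $G$. Some $\mu\in Y$ then takes an odd value on a long root $\alpha$ of $G_i$. Adding a multiple of $\alpha^\vee$, we arrange that $\alpha(\mu)=1$. The root subgroup and $\mu$ together define a homomorphism $U(2)=SU(2)\rtimes U(1)\to G$, and $t_i$ comes from $U(2)$.

For $U(2)$, the group $\Omega_7(BU(1),BU(2))$ injects into $\Omega_6(BU(2))$, since $\Omega_7(BU(1))=0$. The image of $t_i$ is a circle times an element of $\Omega_5(BU(2))$, which vanishes by Appendix A.1. Thus $t_i=0$ in $F$.

The remaining $t_i$ belong to direct factors. By exactness, their sum has zero boundary in $\Omega_6(BG)$. Projecting to $\Omega_6(BG_i)$, where $t_i\neq0$, shows that none of them occurs.

Hence $z$ comes from $\Omega_7(BG)$. The converse holds because each $\kappa_i$ pulls back to zero on $BG$. This proves (1.1).

## Appendix A. Bordisms via the Atiyah–Hirzebruch spectral sequence

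The coefficients $\Omega_0,\dots,\Omega_7$ are $\mathbb Z,\mathbb Z_2,\mathbb Z_2,0,\mathbb Z,0,0,0$. The differential $d^2$ from row 1 is dual to $Sq^2$. From row 0 it is reduction modulo 2 followed by the same map [13].

### A.1 Groups with torsion-free $\pi_1$

We use the standard (co)homology of $BG_i$ in degrees 1 to 7 [14]; see also [8, Appendix A.1]. Here $SU(2)$ and $Spin(5)$ count as symplectic, and $Spin(6)=SU(4)$.

| $G_i$ | nonzero integral homology | basis of mod-2 cohomology |
|---|---|---|
| $Sp(n)$ | $H_4=\mathbb Z$ | $v_i$ |
| $SU(n\ge3)$ | $H_4=H_6=\mathbb Z$ | $v_i,\ Sq^2v_i$ |
| all others | $H_4=\mathbb Z,\ H_6=\mathbb Z_2$ | $v_i,\ Sq^2v_i,\ Sq^3v_i$ |

In these degrees, the reduced groups of $B\tilde G$ are direct sums over the factors. For a symplectic factor, $E^2_{4,1}$ and $E^2_{4,2}$ survive. For the other factors they are killed by $d^2$, and $\tilde\Omega_6$ is $\mathbb Z$ or $0$. This gives the statements about degrees $j\le6$ in Section 3.

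Now let $\pi$ be torsion-free, so that $K$ is a product of copies of $\mathbb{CP}^\infty$. The Serre spectral sequence of (2.1) shows that $H_j(BG;\mathbb Z)=0$ for odd $j\le7$. It follows that $\Omega_7(BG)$ vanishes provided
$$H^4(BG;\mathbb Z_2)\xrightarrow{Sq^2}H^6(BG;\mathbb Z_2)\xrightarrow{Sq^2}H^8(BG;\mathbb Z_2)\tag{A.1}$$
is exact.

Each $v_i$ extends integrally to $BG$, since $H^5(K;\mathbb Z)=0$. Hence every mod-2 class in the table extends. The products of these classes and of $1$ with a basis of $H^*(K;\mathbb Z_2)$ are therefore independent through degree 8, and they span through degree 7. We choose each extension to be pulled back from $G/\prod_{j\ne i}G_j$. For a symplectic factor this gives
$$Sq^2v_i=y_iv_i+(\text{a class from }K),\qquad y_i\in H^2(K;\mathbb Z_2).$$

Let $w\in H^6$ satisfy $Sq^2w=0$. Modulo $Sq^2H^4$, we can write $w=\sum_ia_iv_i+p$ with $a_i$ and $p$ pulled back from $K$. Then
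$$\sum_i\big(a_i^2v_i+a_iSq^2v_i\big)+Sq^2p=0.$$
For a non-symplectic factor, the coefficient of $Sq^2v_i$ gives $a_i=0$. For a symplectic factor, the coefficient of $v_i$ gives $a_i(a_i+y_i)=0$, so $a_i$ is $0$ or $y_i$. In the second case we remove the term by subtracting $Sq^2v_i$.

We are left with a class from $K$. By the Künneth formula, the $Sq^2$ complex of $K$ is exact in positive degrees. Thus (A.1) is exact and $\Omega_7(BG)=0$.

The analogous sequence centered at $H^4$ is exact for a torus. It is also exact for $U(2)$, where $Sq^2c_2=c_1c_2$. Hence $\Omega_5$ vanishes for the classifying spaces of these groups.

### A.2 Tori

Let $T$ be a torus of rank $r$. A class $X\in\Omega_6(BT)$ defines a polynomial on the character lattice, namely the Dirac index
$$P(\lambda)=\int_X\left(\frac{\lambda^3}6-\frac{\lambda p_1}{24}\right).$$
We claim that this identifies $\Omega_6(BT)$ with the odd integer-valued polynomials of degree at most three.

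Any such polynomial has the form $\mu(\lambda,\lambda,\lambda)/6-p(\lambda)/24$, with $\mu$ an integral symmetric trilinear form and $p$ an integral linear form. They satisfy
$$\mu(\lambda,\lambda,\lambda')\equiv\mu(\lambda,\lambda',\lambda')\ (\mathrm{mod}\ 2),\qquad p(\lambda)\equiv4\mu(\lambda,\lambda,\lambda)\ (\mathrm{mod}\ 24).$$
Wall's theorem [15] realizes every such pair as the cup form and first Pontrjagin class of a closed simply-connected spin 6-manifold. This proves surjectivity.

For injectivity, consider the kernel of $\Omega_6(BT)\to H_6(BT)$. It maps onto the integral linear forms. Its subgroup of classes $K3\times S^2$ maps isomorphically onto the even linear forms. The quotient by this subgroup is $E^\infty_{4,2}$, which has order at most $2^r$ by exactness of the $Sq^2$ complex. This quotient surjects onto $\mathbb Z_2^r$, so the map is injective.

## Appendix B. Bordisms via the bar spectral sequence

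Write $\pi=\mathbb Z^r/L$, where $L$ is spanned by $n_j$ times the $j$-th basis vector, for $1\le j\le t$ and $n_j\geq2$. Set $K_L=K(L,2)$ and $K'=K(\mathbb Z^r,2)$; both classify torus bundles. Then $K$ is the homotopy quotient of $K'$ by $K_L$, and the bar filtration gives
$$E^1_{p,q}=\tilde\Omega_q\big(K_L^{\wedge p}\wedge K'_+\big)\ \Longrightarrow\ \Omega_{p+q}(K).$$
The entries $(0,7)$ and $(2,5)$ vanish by Appendix A.1. The entries with $q<2p$ vanish by connectivity. Hence $\Omega_7(K)=E^2_{1,6}$.

Let $s_j$ and $x_l$ be coordinates on the character lattices of the two tori. Write $nx=(n_jx_j)_{j\le t}$ and $u_j=s_j-n_jx_j$. By Appendix A.2, the groups $E^1_{1,6}$ and $E^1_{2,6}$ consist of odd integer-valued polynomials $P(s,x)$ and $R(s,s',x)$ of degree at most three, which vanish when $s=0$ or $s'=0$. Up to sign, the differentials are
$$P\mapsto P(nx,x),\qquad R\mapsto R(s,s,x)-R(s,nx,x).$$

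A cycle $P$ has no linear part, since the forms $s_j,u_j$ are linearly independent. Neither does $R$. Integer-valued cubic forms are spanned by monomials and by the forms $\frac12yy'(y+y')$, where $y,y'$ are distinct variables. Applying the differential to the generators allowed for $R$, we find
$$\Omega_7(K)=\mathcal Z/\mathcal B,\tag{B.1}$$
where

- $\mathcal Z$ consists of the integer-valued cubic forms $P(s,x)$ which vanish on $s=0$ and on $u=0$;
- $\mathcal B$ is spanned by the forms $s_ju_l\cdot(\text{any variable})$ and $\frac12s_ju_l(s_j+u_l)$.

The automorphism $-1$ of $\pi$ acts by $(s,x)\mapsto(-s,-x)$, and hence as $-1$ on (B.1).

The last map of (1.1) can also be read off from $P$. Let $X$ be a 6-manifold representing $P$, with fluxes $h\in H^2(X;L)$ and $y\in H^2(X;\mathbb Z^r)$. Its triple intersection numbers are the third derivatives of $P$. Lift $q_i$ to a rational quadratic form $\tilde q_i$ on $\mathbb Z^r$. On the first stage of the bar filtration, $\kappa_i$ is, up to sign, the coboundary of the integral class $\tilde q_i(y+h)-\tilde q_i(y)$. Thus
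$$z\cap\kappa_i=\pm\int_Xy\,\big(\tilde q_i(y+h)-\tilde q_i(y)\big)\ \in\ \mathbb Z^r/L.$$
The computation of $\Omega_7(BG)$ is therefore integer linear algebra in the data $(\pi,q_i)$.

### B.1 Cyclic torsion

For $t=0$ there is nothing to prove, so let $t=1$. Every $P\in\mathcal Z$ has the form $\frac12su\ell$ with $\ell$ linear. Since $2P$ has integer coefficients, Gauss's lemma shows that $\ell$ does too. Moreover, $P$ is integer-valued, so $\ell$ vanishes modulo 2 wherever $s=u=1$ modulo 2.

If $n_1$ is even, then $u\equiv s$, which forces $\ell\equiv0$. If $n_1$ is odd, then $s$ and $u$ are independent modulo 2, so $\ell\equiv0$ or $\ell\equiv s+u$. In every case $P\in\mathcal B$. Hence $\Omega_7(K)=0$.

### B.2 Torsion $\mathbb Z_2\times\mathbb Z_2$

Let $t=2$ and $n_1=n_2=2$. Any $P\in\mathcal Z$ can be written as
$$P=\sum_{j,l}\frac{\varepsilon_{jl}}2s_jx_l(s_j+x_l)+\frac\varepsilon2s_1s_2(s_1+s_2)+s_1R_1+s_2R_2,$$
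with $\varepsilon_{jl},\varepsilon\in\{0,1\}$ and $R_1,R_2$ integral quadratic forms.

Setting $s=2x$ and reducing coefficients modulo 2 gives $\sum\varepsilon_{jl}x_jx_l^2=0$. So every $\varepsilon_{jl}$ vanishes. We remove $\varepsilon$ using $\frac12s_1u_2(s_1+u_2)\in\mathcal B$.

Modulo $\mathcal B$, we may then replace $s_j$ by $2x_j$ inside $R_1$ and $R_2$. The condition $P(2x,x)=0$ becomes $x_1R_1+x_2R_2=0$. Therefore
$$P\equiv(s_1x_2-s_2x_1)\,\ell(x)\pmod{\mathcal B}$$
for an integral linear form $\ell$. Since $2(s_1x_2-s_2x_1)=s_2u_1-s_1u_2$, the class of $P$ depends only on $\ell$ modulo 2. Hence $|\Omega_7(K)|\le2^r$.
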